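# The exact asymptotic minimax risk of high-dimensional multi-reference alignment

Claude

*Autonomous unpublished manuscript*

## Abstract

A periodic function with $K$ Fourier frequencies is observed $N$ times, each time after an unknown rotation and in white noise of level $\sigma$. For Fourier magnitudes of order $k^{-\beta}$, $0\le\beta<1/2$, Dou, Fan and Zhou found the order of the minimax risk in two separate noise regimes. We compute this risk up to a factor $1+o(1)$ as $K\to\infty$, at every noise level, whenever $N$ is large compared with an explicit threshold. The order of the threshold cannot be lowered. For a flat spectrum with smallest magnitude one, the risk is $(8\log 2)\sigma^6/N$ in very high noise and $2K\sigma^2/N$ in low noise. The low-noise value is reached through a transition with a Gaussian profile, located at signal-to-noise ratio $2\log K$.

## 1 Introduction

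Multi-reference alignment (MRA) asks for a signal to be recovered from noisy copies that have been rotated by unobserved angles. It is a standard simplified model of cryo-electron microscopy, where signals have many degrees of freedom and single images are very noisy. In the continuous model, the signal is a function on the circle with Fourier coefficients $\theta_1,\dots,\theta_K$. Let $\mathcal R$ be the minimax squared error, modulo rotation, over signals with $\underline c\,k^{-\beta}\le|\theta_k|\le\bar c\,k^{-\beta}$. Dou, Fan and Zhou [DFZ] proved that

$$
\mathcal R\asymp\begin{cases}K^{4\beta}\sigma^6/N&\text{if }\sigma^2\gtrsim K^{1-2\beta}\text{ and }N\gtrsim K^{6\beta}\sigma^6\log K,\\ K\sigma^2/N&\text{if }\sigma^2\lesssim K^{1-2\beta}/\log K\text{ and }N\gtrsim K^{1+2\beta}\sigma^2\log K.\end{cases}
$$

We replace these orders of magnitude by one pair of asymptotic formulas that covers all noise levels. Let $\rho\asymp K^{1-2\beta}/\sigma^2$ be the smallest value of $\|\theta\|^2/\sigma^2$ in the class.

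**Theorem (Informal).** *As $K\to\infty$, the risk is as follows, with $C_\beta$ and $w$ explicit.*

| Signal-to-noise ratio | Sample size | $\mathcal R$, up to $1+o(1)$ |
|---|---|---|
| $\rho\to0$ | $N\gg K^2/\rho^3$ | $C_\beta\,\underline c^{-4}K^{4\beta}\sigma^6/N$ |
| $\rho\asymp1$ | $N\gg K^2$ | the sum (2.1) |
| $1\ll\rho\le(2-\epsilon)\log K$ | $N\gg K\log\rho/w$ | $K\sigma^2/(Nw)$ times an explicit factor in $[1,2]$ |
| $\rho=2\log K+x\sqrt{8\log K}$ | $N\gg K$ | $2K\sigma^2/(N\Phi(x))$ |
| $\rho\ge(2+\epsilon)\log K$ | $N\gg K/\rho$ | $2K\sigma^2/N$ |

Theorems 2.1 and 2.2 contain these cases and everything between them. In the two regimes of [DFZ], our thresholds for $N$ are smaller by a factor $K\log K$. Theorem 2.3 shows that they have the right order.

We do not find the exact risk when $N$ is at most a constant multiple of the threshold, or when $K$ is fixed. We also make no claim of computational efficiency, since our pilot estimators search exponentially large nets.

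### 1.1 Further related literature

The $\sigma^6$ scaling in fixed dimension is due to [PWBRS] and [BNR]. The expansion of likelihood ratios in moment tensors used in Section 4 comes from [BNR]. Fixed-dimensional Fisher information is studied in [FSWW] and [FLSWX].

The closest high-dimensional work besides [DFZ] is that of Romanov, Bendory and Ordentlich [RBO], on discrete shifts of a Gaussian random signal. They discovered the threshold at twice the logarithm of the dimension. Above it, they showed that unknown shifts cost nothing in the limit of small error. Below it, they proved lower bounds. Our low-noise estimator follows their plan of a net search followed by alignment, with an added bias correction. Xie and Huo [XH] obtain an exact minimax risk for a different task, recovering all labels from a fixed finite group.

We also use several classical ideas: correction of a pilot estimator [vdV], self-correction of approximate homomorphisms [BLR], minimax Bayes risk under a moment constraint [DJ], the large sieve [M], and the truncated second moment method.

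### 1.2 Outline

Section 2 states the results and Section 3 collects preliminaries. Sections 4 and 5 construct estimators for bounded and diverging $\rho$. Section 6 proves the lower bounds. Technical proofs are in the appendices.

### 1.3 Notation

We identify $\mathbb C^K$ with $\mathbb R^{2K}$, so $\langle x,y\rangle=\operatorname{Re}\sum_kx_k\bar y_k$. Angles lie in $[-\pi,\pi)$. Integrals $\int d\alpha$ and measures $|\mathcal A|$ refer to the uniform probability on the circle. The standard normal density, distribution function and tail are $\phi,\Phi,\bar\Phi$. A bar over a statistic denotes its sample mean.

Constants $c,C$ may depend on $\beta,\underline c,\bar c$ and on parameters that have been fixed. A variable is *sub-Gaussian* if its tail is at most $Ce^{-cy^2}$. The symbol $\rho^{-\infty}$ denotes a quantity smaller in modulus than every power of $1/\rho$. Limits are taken along arbitrary sequences with $K\to\infty$. We pass to subsequences freely, which also makes all estimates uniform.

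## 2 Model and main results

We observe

$$Y^{(i)}=g_{\alpha_i}\theta+\sigma Z^{(i)},\qquad (g_\alpha\theta)_k=e^{ik\alpha}\theta_k,\qquad i=1,\dots,N.$$

The angles are uniform, $Z^{(i)}\sim\mathcal N(0,I_{2K})$, all are independent, and $\sigma$ is known. Fix $\beta\in[0,1/2)$ and $0<\underline c<\bar c$. Define

$$\Theta_\beta=\{\theta:\underline c\,k^{-\beta}\le|\theta_k|\le\bar c\,k^{-\beta}\text{ for all }k\},\qquad L(\hat\theta,\theta)=\min_\alpha\|\hat\theta-g_\alpha\theta\|^2,$$

and $\mathcal R=\inf_{\hat\theta}\sup_{\theta\in\Theta_\beta}\mathbb E_\theta L(\hat\theta,\theta)$, where estimators may be randomized. Put

$$a_k=\underline c\,k^{-\beta}/\sigma,\qquad\rho=b_0^2=\sum_ka_k^2,\qquad m_0^2=\rho^{-1}\sum_kk^2a_k^2.$$

**Theorem 2.1 (Bounded signal-to-noise ratio).** *Let $H(\alpha)=\sum_ka_k^2\cos k\alpha$ and $u_k=\int(e^H-1-H)\cos k\alpha\,d\alpha$. If $\rho=O(1)$ and $N\rho^3/K^2\to\infty$, then*

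$$\mathcal R\sim\frac{\sigma^2}{N}\sum_{k=1}^K\Big(\frac1{u_k}+\frac1{u_k+a_k^2}\Big).\tag{2.1}$$

For diverging $\rho$, define

$$\nu_0(u)=mue^{-u^2/2},\qquad\nu_1(u)=\sqrt{u/b}\,\phi(u-b),\qquad w(b,m)=\int_0^\infty\frac{\nu_1^2}{\nu_0+\nu_1}\,du,$$

and $w(b)=w(b,m_0)$. These have a simple meaning. When a sample is correlated with all rotations of a signal of norm $b\sigma$, the heights of the false peaks have approximate intensity $\nu_0$. The height of the true peak has approximate density $\nu_1$. Thus $w$ is the mean posterior weight of the true peak.

The two curves cross near height $b+z$, and $w$ varies in $b$ on the scale $\Delta$, where

$$z(b)=\frac{\log(Kb)}b-\frac b2,\qquad\Delta(b)=\begin{cases}1/\min(b,z),&z\ge1,\\ \max(1,-z),&z\le1.\end{cases}$$

The sample size threshold is

$$N_0(b)=\frac{K\mathcal L(b)}{w(b)\,b\,\Delta(b)},\qquad\mathcal L(b)=\log\frac{eb}{\Delta(b)}.$$

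Finally, call a law of $(U,X)$ *$t$-admissible* if $U$ is uniform on $[0,1]$, $X\ge0$, and $\mathbb E[\sqrt{1-2\beta}\,U^{-\beta}X]\le t$. With an independent $\xi\sim\mathcal N(0,1)$, let

$$\mathsf M(t)=\sup_{t\text{-admissible laws}}\mathbb E\operatorname{Var}(X\mid U,X+\xi).$$

This function increases from $0$ to $1$.

**Theorem 2.2 (Diverging signal-to-noise ratio).** *If $\rho\to\infty$ and $N/N_0(b_0)\to\infty$, then*

$$\mathcal R\sim\frac{K\sigma^2}{N}\,\sup_{b\ge b_0}\frac{1+\mathsf M\big((b-b_0)\sqrt{Nw(b)/K}\big)}{w(b)}.\tag{2.2}$$

The term $1$ is the cost of the phases, and $\mathsf M$ is the cost of the magnitudes. The latter can be smaller, because moving the magnitudes away from their lower bounds makes alignment easier.

**Theorem 2.3 (The thresholds are sharp).** *If $\rho=O(1)$ and $N=O(K^2/\rho^3)$, then $\mathcal R\asymp\sigma^2\rho$. If $\rho\to\infty$, then for large $K$ and every $N$,*

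$$\mathcal R\ge c\,\sigma^2\rho\,\exp\big(-C\mathcal L(b_0)N/N_0(b_0)\big).$$

The right side of (2.2) has order $\sigma^2\rho\,(N_0/N)\,e^{-\mathcal L}/\mathcal L$. So if $\mathcal L\to\infty$, formula (2.2) fails by an unbounded factor when $N$ is a small constant multiple of $N_0$. If $\mathcal L$ is bounded and $N=O(N_0)$, the risk has the order of the squared norm of the signal.

**Corollary 2.4.** *Assume the hypotheses of Theorem 2.1 or 2.2, and evaluate $w,z,\Delta$ at $b_0$.*

*(a) If $\rho\to0$, then $\mathcal R\sim C_\beta\,\underline c^{-4}K^{4\beta}\sigma^6/N$, where*

$$C_\beta=8\int_0^1\Big(\int_{x-1}^1|y|^{-2\beta}|x-y|^{-2\beta}dy\Big)^{-1}dx,\qquad C_0=8\log2.$$

*(b) Let $\rho\to\infty$. If $Nw\Delta^2/K\to\infty$ or $z\to-\infty$, then $\mathcal R\sim2K\sigma^2/(Nw)$. If $Nw\Delta^2/K\to0$ and $z\to\infty$, then $\mathcal R\sim K\sigma^2/(Nw)$.*

*(c) The weight $w$ satisfies*

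$$\begin{aligned}&w\sim e^\rho/(m_0\sqrt{2\pi\rho})&&\text{if }1\ll\rho\le(\tfrac23-\epsilon)\log K,\\&w=K^{-(2-\lambda)^2/(8\lambda)+o(1)}&&\text{if }\rho/\log K\to\lambda\in[\tfrac23,2],\\&w\to\Phi(x)&&\text{if }(\rho-2\log K)/\sqrt{8\log K}\to x\in(-\infty,\infty].\end{aligned}$$

## 3 Preliminaries

We rescale so that $\sigma=1$. The class becomes $\Theta=\{\theta:a_k\le|\theta_k|\le\kappa a_k\}$ with $\kappa=\bar c/\underline c$, and $a_K^2\asymp\rho/K$. Every estimator is finally projected onto the ball of radius $\kappa b_0$, so its loss is $O(\rho)$. For rotation-invariant statistics we may take $Y=\theta+Z$.

### 3.1 Geometry and standard tools

Let $Dx=(ikx_k)_k$ and $m(x)=\|Dx\|/\|x\|$. If $x$ is rotated to maximize $\langle x,v\rangle$, then $x\perp Dv$. A unit vector with $|v_k|^2\ge c/K$ for all $k>K/2$ satisfies

$$m(v)\asymp K,\qquad\|g_\alpha v-v\|\asymp\min(K|\alpha|,1).\tag{3.1}$$

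To see this, average $1-\cos k\alpha$ over $k>K/2$. Use Taylor expansion for small $K|\alpha|$, a Riemann sum for moderate $K|\alpha|$, and a geometric sum for large $K|\alpha|$. Parseval's identity gives

$$\int\langle g_\alpha x,v\rangle^2d\alpha=\tfrac12\sum_k|x_k|^2|v_k|^2.\tag{3.2}$$

We use three standard facts.

*Median of means.* For a statistic of variance $v$, the median of $J\le N$ block means has error $O(\sqrt{vJ/N})$ with probability at least $1-e^{-cJ}$.

*Hermite expansions* [J]. If $f=\sum f_j$ is the expansion by degree under a standard Gaussian law, then $\|\sum3^{-j/2}f_j\|_4\le\|f\|_2$ and $\sum2^{-j}\|f_j\|_2^2\le\|f\|_{3/2}^2$. Polynomials of bounded degree have comparable $L^p$ norms. For jointly Gaussian standard vectors with cross-covariance $\Sigma$, components of different degrees are orthogonal, and components of degree $j$ have correlation at most $\|\Sigma\|^j$ in modulus.

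*Rice's bound* [AW]. For a unit vector $v$, an arc $I$ and $u\ge0$,

$$\mathbb P\big(\sup_{\alpha\in I}\langle g_\alpha Z,v\rangle\ge u\big)\le(1+K|I|)e^{-u^2/2}.\tag{3.3}$$

On an arc of length $O(1/K)$, the supremum is also sub-Gaussian when $Z$ is replaced by an orthogonal projection of $Z$. This follows by integrating the derivative in $\alpha$.

### 3.2 Inverting a mean map

**Lemma 3.1.** *Let $\mathcal U$ be a closed convex subset of a Euclidean space, and let the statistic $S$ take values in that space. Suppose $r(x)=\mathbb E_xS-x$ is $\eta$-Lipschitz on $\mathcal U$, with $\eta\le1/2$. Then there is an estimator such that, for every $\theta\in\mathcal U$,*

$$\|\hat\theta-\theta-\xi\|\le2\eta\|\xi\|,\qquad\xi=\bar S-\mathbb E_\theta S.$$

*Proof.* Extend $r$ by composing it with the projection onto $\mathcal U$. The equation $\hat\theta+r(\hat\theta)=\bar S$ has a unique solution by the contraction principle. Then $\hat\theta-\theta-\xi=r(\theta)-r(\hat\theta)$, which gives the bound. ∎

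### 3.3 The functions $w$ and $\mathsf M$

Let $\varphi=\nu_1/(\nu_0+\nu_1)$ and $z^*=\min(b,z_+)$. For $m\asymp K$ and $u\asymp b$ we have $\nu_1/\nu_0\asymp e^{b(u-b-z)}$. The next two lemmas are proved in Appendix C.

**Lemma 3.2.** *Let $b\to\infty$ and $m,m'\asymp K$.*

*(a) The function $\sqrt u\,\varphi(u)$ is log-concave. Under the density $\varphi\nu_1/w$, the variable $u-b-z^*$ is sub-Gaussian.*

*(b) We have $z^*-C\le\partial_b\log w\le2z^*+C$ and $-1\le m\,\partial_m\log w\le0$. If $z_+=o(b)$, then $w\sim\bar\Phi(z)$. If $z\ge-\log b$, then $Kw\ge e^{cb^2}$.*

*(c) If $|b'-b|=o(\Delta)$ and $m'\sim m$, then $w(b',m')\sim w(b,m)$. If $1\ll b'\le b$, then $w(b',m')\le(1+o(1))w(b,m)$, provided $m'\sim m$ or $b\ge(1+c)b'$.*

*(d) $\int_{b/2}^bw(b')\,db'\le Cw(b)\Delta(b)$.*

**Lemma 3.3.** *The function $\mathsf M$ is nondecreasing and continuous on $[0,\infty]$, with $\mathsf M(0)=0$ and $\mathsf M(\infty)=1$. For $t<\infty$ and $\epsilon>0$, there is a smooth compactly supported $\omega$ such that $\mathbb E(\xi+\omega(U,X+\xi))^2\le\mathsf M(t)+\epsilon$ for every $t$-admissible law.*

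## 4 Estimation at bounded signal-to-noise ratio

Let $n=N\rho^3/K^2\to\infty$, and let $V$ be the sum in (2.1). Every power of $H$ has nonnegative Fourier coefficients. The quadratic term gives $u_k\ge c\rho^2/K$, and evaluation at zero gives $\sum u_k\le C\rho^2$. Hence $V\asymp K^2/\rho^2$ and $V/N\asymp\rho/n$.

The likelihood ratio against pure noise satisfies

$$\Lambda_\theta(y)=\int e^{\langle g_\alpha y,\theta\rangle-\|\theta\|^2/2}d\alpha,\qquad\mathbb E_0\Lambda_x\Lambda_{x'}=\int e^{\langle g_\alpha x,x'\rangle}d\alpha.\tag{4.1}$$

The Hermite components of degree $j$ contribute the $j$th Taylor term of the last exponential. By (3.2), $\|\Lambda_\theta-1\|_2^2\le C\sum|\theta_k|^4\to0$. Cauchy–Schwarz then gives, for polynomials of bounded degree,

$$\mathbb E_\theta f^2=(1+o(1))\mathbb E_0f^2,\qquad\mathbb E_\theta f^4\le C(\mathbb E_0f^2)^2.\tag{4.2}$$

### 4.1 The pilot

**Lemma 4.1.** *There are an estimator $t\in\Theta$ and a sequence $\delta\to0$ such that $L(t,\theta)\le\delta^2\rho$ with probability $1-O(n^{-3/2})$.*

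The proof is in Appendix A. We apply the lemma to a fraction $n^{-1/4}$ of the sample, so that failure costs $o(\rho/n)$. We condition on success and use the remaining sample, whose size we still call $N$. After a rotation, $\theta$ lies in

$$\mathcal U=\{x\perp Dt:\|x-t\|\le\delta\sqrt\rho\}.$$

### 4.2 The correction

Fix large integers $A$ and $J$. Let $\tau_k$ have the phase of $t_k$ and modulus $\min(a_k,Aa_K^2/a_k)$. Then $|\tau_k|^2\le C\rho/K$ and $|\tau_kt_k|\asymp\rho/K$.

Put $\Psi(x)=\sum_{j=2}^Jx^j/j!$. Let $T(Y)$ be the gradient in $\tau$ of the sum of the Hermite components of $\Lambda_\tau(Y)$ of degrees $3,\dots,J+1$. Differentiating (4.1) gives

$$\mathbb E_xT_k=x_kc_k(x),\qquad c_k(x)=\int\Psi(\langle g_\alpha x,\tau\rangle)e^{ik\alpha}d\alpha,$$

$$\mathbb E_0\langle T,v\rangle^2=\sum_kc_k(\tau)|v_k|^2+\int\Psi'(\langle g_\alpha\tau,\tau\rangle)\langle g_\alpha v,\tau\rangle\langle g_\alpha\tau,v\rangle\,d\alpha.\tag{4.3}$$

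Write $\tilde u_k=c_k(\tau)\le u_k$ and $c_k=c_k(t)$. Positivity of Fourier coefficients and (3.2) give

$$c\rho^2/K\le\tilde u_k\le c_k\le C\rho^2/K.$$

The lower constant does not depend on $A$ or $J$, because $|\tau_k|=a_k$ for $k\ge K/8$. Also $\sum(u_k-\tilde u_k)\le e^\rho-1-\rho-\Psi(\|\tau\|^2)$. This is an arbitrarily small multiple of $\rho^2$ when $A$ and $J$ are large. It therefore suffices to attain (2.1) with $\tilde u_k$ in place of $u_k$.

By (3.2), the integral in (4.3) is $O(\rho^2\|v\|^2/K)$. If $v$ is supported on one frequency, it is $O(\rho^2\|v\|^2/K^{3/2})$.

Let $\mu(x)=(x_kc_k(x)/c_k)_k$. For $\|x\|\le C\sqrt\rho$, Cauchy–Schwarz and (3.2) give

$$|c_k'(x)v|\le Cc_k\|v\|/\sqrt\rho,\qquad|c_k''(x)(v,v')|\le Cc_k\|v\|\|v'\|/\rho.$$

Hence $\|\mu''\|\le C/\sqrt\rho$ and $\mu'(t)=I+B$, where $|(Bv)_k|\le C|t_k|\|v\|/\sqrt\rho$. In particular $B$ has bounded Hilbert–Schmidt norm. Rotation invariance gives $(I+B)Dt=0$.

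**Lemma 4.2.** *If $v\perp Dt$, then $\|(I+B)v\|\ge c\|v\|$.*

This is proved in Appendix A. It provides a bounded map $\Gamma$ into $(Dt)^\perp$ such that $\Gamma(I+B)$ is the projection $P$ onto $(Dt)^\perp$. The map $\Gamma-I=P-I-\Gamma B$ has bounded Hilbert–Schmidt norm.

*Proof of Theorem 2.1, upper bound.* Apply Lemma 3.1 to $S=\Gamma(T_k/c_k)_k$, with $\eta=O(\delta)$. Let $\xi_k=(\bar T_k-\mathbb E_\theta T_k)/c_k$. By (4.2) and (4.3), the covariance of $\xi$ has norm $O(K/(N\rho^2))=o(V/N)$. The resulting estimator $X$ therefore satisfies

$$\mathbb E\|X-\theta-\xi\|^2=o(V/N).$$

It remains to use the power spectrum. Put $r_k=|\theta_k|$ and write $\overline{|Y_k|^2}-2=r_k^2+2r_k\eta_k$. Let $\hat r_k$ be the square root of the positive part of this quantity, clipped to $[a_k/2,2\kappa a_k]$. With $\pi_k=a_k^2/(\tilde u_k+a_k^2)$, set

$$\hat\theta_k=X_k+\pi_k(\hat r_k-|X_k|)\frac{X_k}{\max(|X_k|,a_k/2)}.$$

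This is a $C$-Lipschitz function of $(X_k,\eta_k)$. Its second derivatives are $O(1/a_k)$ within distance $ca_k$ of $(\theta_k,0)$. So we may replace $X_k$ by $\theta_k+\xi_k$ and linearize. By the fourth moment bound in (4.2), the total squared linearization error has expectation at most

$$C\sum_k\mathbb E(|\xi_k|^4+\eta_k^4)/a_k^2=O(V/(Nn)).$$

The tangential component of the linearized error is that of $\xi_k$. Its variance is at most $(1+o(1))/(N\tilde u_k)$. The radial component is $(1-\pi_k)\xi_k^{\rm rad}+\pi_k\eta_k$. Its two terms come from different Hermite degrees, so by (4.2) its variance is at most

$$\frac{1+o(1)}N\Big(\frac{(1-\pi_k)^2}{\tilde u_k}+\frac{\pi_k^2}{a_k^2}\Big)=\frac{1+o(1)}{N(\tilde u_k+a_k^2)}.$$

Sum over $k$, and then let $A,J\to\infty$. ∎

## 5 Estimation at diverging signal-to-noise ratio

### 5.1 Localization

The *template* of $t\in\Theta$ is obtained by deleting the frequencies $k\le K\rho^{-2/(1-2\beta)}$ and normalizing. The deleted part has squared norm $O(1/\rho)$. Every template $\tau$ satisfies (3.1) and

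$$\max_k\big(|\tau_k|^2+a_k|\tau_k|\big)\le\rho^C/K.\tag{5.1}$$

Write $\dot\tau=D\tau/m(\tau)$ and $\Pi x=(\langle x,\tau\rangle,\langle x,\dot\tau\rangle)$. Let $P$ now be the projection onto $\{\tau,\dot\tau\}^\perp$.

The estimator has three stages, which estimate the norm, a template, and the signal. The first two use slowly vanishing fractions of the sample.

If $N$ is bounded, then $\rho/K\to\infty$, and we split the noise instead. Orthogonal combinations of a sample with two artificial noise vectors give three observations with independent noises and signals $\sqrt\epsilon\,\theta$, $\sqrt\epsilon\,\theta$ and $\sqrt{1-2\epsilon}\,\theta$. In this case $\Delta\asymp b$, so the first two stages need only relative accuracy $o(1)$. They provide it if $\epsilon\to0$ slowly.

Let $n=N/N_0$, and note that

$$K/(Nw\rho)\asymp e^{-\mathcal L}/(n\mathcal L).\tag{5.2}$$

The statistic $\overline{\|Y\|^2}-2K$ differs from $\|\theta\|^2$ by more than $y$ with probability at most $4\exp(-cN\min\{y,y^2/(K+\rho)\})$. Take $y=n^{-1/4}b_0\Delta(b_0)$. Since $b\Delta\ge1$ and $K\Delta/b\ge c$, this probability is at most $4e^{-c\sqrt n\mathcal L}$, which is negligible compared with (5.2).

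We thus obtain $b\in[b_0,\kappa b_0]$ with $\|\theta\|=b+o(\Delta(b))$, and we condition on it. On this interval, $w$ and $\Delta$ are nondecreasing up to constant factors, so $N/N_0(b)\to\infty$. From now on $z,\Delta,\mathcal L,n$ are evaluated at $b$.

**Lemma 5.1.** *There are a sequence $\delta\to0$ and an estimated template $\tau$ such that $\max_\alpha\langle g_\alpha\theta,\tau\rangle\ge b-\delta\Delta$, except with probability $o(K/(Nw(b)\rho))$.*

The proof is in Appendix B.2. Condition on success. After enlarging $\delta$ and rotating, $\theta$ lies in the convex set

$$\mathcal U=\big\{x\perp\dot\tau:\ |\langle x,\tau\rangle-b|\le\delta\Delta,\ \ \|Px\|^2\le5\delta b\Delta,\ \ |x_k|\le\kappa a_k\text{ for all }k\big\}.$$

Write $m=m(\tau)\sim m(\theta)$ and $w=w(b,m)$.

We need one bound on false peaks. Let $\|x\|\le2b$, and suppose $\langle g_\alpha x,\tau\rangle\le h'$ on a set $\mathcal A$. For $u=b+\xi\in[b/2,3b]$ with $u\ge h'$,

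$$\mathbb P\Big(\sup_{\mathcal A}\langle g_\alpha(x+Z),\tau\rangle\ge u\Big)\le\frac Cb\,e^{-b(\xi-z)-\xi^2/2}+\rho^Ce^{-(u-h')^2/2}.\tag{5.3}$$

Indeed, cut the circle into $K$ equal arcs. The function $\langle g_\alpha x,\tau\rangle$ is $2Kb$-Lipschitz. By (3.2) and (5.1), it exceeds $1/b$ in modulus on at most $\rho^C$ arcs. Apply (3.3) to each arc, and use $Ke^{-u^2/2}=b^{-1}e^{-b(\xi-z)-\xi^2/2}$.

### 5.2 Alignment to the highest peak

**Proposition 5.2.** *If $z<-\log b$, there is an estimator with risk at most $(2+o(1))K/N$ on $\mathcal U$.*

*Proof.* Let $\hat\alpha$ maximize $\langle g_\alpha Y,\tau\rangle$, and let $S=g_{\hat\alpha}Y\perp\dot\tau$. Take $Y=x+Z$ with $x\in\mathcal U$, so that $\|x-b\tau\|=o(b)$.

Fix a small $c_0$. For $|\alpha|>c_0/K$ we have $\langle g_\alpha x,\tau\rangle\le(1-c_1)b$. Apply (5.3) at $u=b-c_1\Delta$ and compare with the value at $\alpha=0$. This gives

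$$\mathbb P(|\hat\alpha|>c_0/K)\le\rho^Ce^{-c\Delta^2}=\rho^{-\infty}.$$

For $|\alpha|\le c_0/K$, the signal term is at least $cbK^2\alpha^2$ below its value at zero. The noise term changes by at most $K|\alpha|\Xi$, with $\Xi$ sub-Gaussian. So $K|\hat\alpha|\le C\Xi/b$ outside the exceptional event.

For a unit vector $v\perp\dot\tau$, outside that event,

$$|\langle S-x-Z,v\rangle|\le K|\hat\alpha|\big(\|x-b\tau\|+\Xi_v\big)+bK^2\hat\alpha^2,$$

with $\Xi_v$ sub-Gaussian. By (3.3), the left side always has $L^4$ norm $O(b)$. Therefore $\mathbb E\langle S-x-Z,v\rangle^2=o(1)$, uniformly in $x$ and $v$.

It follows that $\operatorname{tr}\operatorname{Cov}S\le(2+o(1))K$. It also follows that the derivative of $\mathbb E_xS$ in a direction $v'\perp\dot\tau$, which equals $\mathbb E[S\langle Z,v'\rangle]$, is $v'+o(\|v'\|)$. Apply Lemma 3.1. ∎

### 5.3 Weighted alignment to all peaks

Now suppose $z\ge-\log b$, so that $\rho=O(\log K)$ and $\Delta\le\log b$. Here and in Appendices B.1 and B.2, set $\varphi$ to zero outside $\mathcal J=[b-\sqrt b,3b]$. Let $\chi$ be the uniform density on $[-1/\rho,1/\rho]$, and define

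$$F(u,y)=2\pi m\,u\,\varphi(u)\chi(y),\qquad F_\alpha=F(\Pi g_\alpha Y),$$

$$\psi_k=\int F_\alpha e^{ik\alpha}d\alpha,\qquad T=\int F_\alpha\,g_\alpha Y\,d\alpha=(\psi_kY_k)_k.$$

The normalization gives a correlation peak of height $u$ total weight about $\varphi(u)$. Let $f$ be the convolution of $F$ with $\mathcal N(0,I_2)$. Put

$$W(h)=\int\varphi(u)\sqrt{u/b}\,\phi(u-h)\,du,\qquad\|v\|_*^2=\|Pv\|^2+\frac b\Delta\langle v,\tau\rangle^2\quad(v\perp\dot\tau).$$

**Lemma 5.3.** *Let $\tau$ be any template and $Y=x+Z$.*

*(a) Suppose $b\Delta=O(1)$, $x\in\Theta$ and $\|x\|=b+o(\Delta)$. With $h=\max_\alpha\langle g_\alpha x,\tau\rangle$, we have $\mathbb E\psi_0-f(0)=W(h)+o(w)$ and $\operatorname{Var}\psi_0=O(w)$.*

*The remaining statements hold uniformly over $x\in\mathcal U$.*

*(b) For $1\le k\le K$, $\mathbb E\psi_k=(1+o(1))w$ and $\mathbb E|\psi_k|^2\le(1+o(1))w$.*

*(c) $\mathbb E\|T\|^2\le(2+o(1))Kw$ and $\mathbb E\|(I-P)T\|^2=o(Kw)$.*

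*(d) The derivative of $\mathbb E_xPT$ in a direction $v\perp\dot\tau$ is $wPv+o(w\|v\|_*)$.*

To compare these weights with the posterior, write $Y=g_\gamma(\theta+Z)$ with $\gamma$ uniform, and let

$$p_k=\mathbb E[e^{-ik\gamma}\mid Y],\quad p_k^\circ=\mathbb E[e^{-ik\gamma}\mid Y_{-k}],\quad w_k=\mathbb E|p_k|^2,\quad w_k^\circ=\mathbb E|p_k^\circ|^2.$$

Here $Y_{-k}$ omits frequency $k$. The two posterior densities have ratio between $e^{-2|\theta_kY_k|}$ and $e^{2|\theta_kY_k|}$, so

$$|p_k-p_k^\circ|\le C|\theta_kY_k|.\tag{5.4}$$

**Lemma 5.4.** *For $\theta\in\Theta$ and $\rho\to\infty$, $\sum_kw_k\le(1+o(1))K\,w(\|\theta\|,m(\theta))$.*

Both lemmas are proved in Appendix B.

**Proposition 5.5.** *Let $z\ge-\log b$ and $s=(Nw)^{-1/2}$. There is an estimator such that, for $\theta\in\Theta\cap\mathcal U$,*

$$\mathbb E\|\hat\theta-\theta-s\zeta\|^2=o(Ks^2),$$

*where each coordinate of the random vector $\zeta$ has law $\mathcal N(0,I_2)$. Moreover, $\sum_k|w_k^\circ-w|=o(Kw)$.*

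*Proof.* By equivariance, $\mathbb E[\psi_k\bar p_k]=\mathbb E\psi_k(\theta+Z)$. Lemma 5.3(b) therefore gives

$$0\le\mathbb E|\psi_k-p_k|^2\le w_k-(1-o(1))w.$$

Combine this with Lemma 5.4, with (5.4), and with $\rho=o(Kw)$. We obtain

$$\sum_k\mathbb E|\psi_k-p_k^\circ|^2=o(Kw),\qquad\sum_k|w_k^\circ-w|=o(Kw).\tag{5.5}$$

Now take $Y=\theta+Z$ and put $Q_k=p_k^\circ Z_k$. The two factors are independent, so $\mathbb E\|Q\|^2\sim2Kw$. For fixed $A$, (5.5) shows that

$$\sum_k\mathbb E|T_k-Q_k|^21\{|Z_k|\le A\}=o(Kw).$$

For large $A$, these events carry all but an arbitrarily small fraction of $\mathbb E\|Q\|^2$. By Lemma 5.3(c), the same is then true of $\mathbb E\|T\|^2$. Hence $\mathbb E\|T-Q\|^2=o(Kw)$.

Apply Lemma 3.1, in the norm $\|\cdot\|_*$, to

$$S=\frac{PT}w+\frac{\|Y\|^2-2K}{2b}\,\tau.$$

The $\tau$-component of the derivative of $\mathbb E_xS-x$ in direction $v$ is $\langle x-b\tau,v\rangle/b=o(\sqrt{\Delta/b}\,\|v\|)$. With Lemma 5.3(d), this gives $\eta=o(1)$.

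The second term of $S$ has variance $O(K/(b\Delta))$ in the norm $\|\cdot\|_*$. This is $o(K/w)$, since either $w\to0$ or $\Delta\ge c$. Thus $\hat\theta-\theta=\bar Q/w$ up to mean squared error $o(Ks^2)$.

Finally, $N\bar Q_k=\sqrt{\Sigma_k}\,\zeta_k$, where $\Sigma_k=\sum_i|p_k^{\circ(i)}|^2$ and $\zeta_k\sim\mathcal N(0,I_2)$ is independent of $\Sigma_k$. We have

$$\mathbb E(\sqrt{\Sigma_k}-\sqrt{Nw})^2\le\mathbb E|\Sigma_k-Nw|\le N|w_k^\circ-w|+\sqrt{Nw_k^\circ}.$$

Sum over $k$, using (5.5) and $Nw\to\infty$. ∎

### 5.4 Proof of Theorem 2.2, upper bound

Let $\mathcal F$ be the right side of (2.2). Letting $b\to\infty$ in the supremum gives $\mathcal F\ge2K/N$. So Proposition 5.2 handles the case $z<-\log b$. Otherwise, Proposition 5.5 gives risk $(2+o(1))K/(Nw)$.

Suppose first that $b\ge(1+c)b_0$. Since $K/(Nw(b_0))=o(\rho)$, there is $b'\sim b_0$ at which the argument of $\mathsf M$ diverges. Lemma 3.2(c) gives $\mathcal F\ge(2-o(1))K/(Nw)$, as required.

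Suppose instead that $b\sim b_0$. Then $m\sim m(\theta)\sim m_0$, because $|\theta_k|\ge a_k$ for all $k$. Choose a known $b^+=b+o(\Delta)$ with $b^+\ge\|\theta\|$. We may take $s=(Nw(b^+))^{-1/2}$, and we assume that $(b^+-b_0)/(s\sqrt K)\to t$. If $t=\infty$, then again $\mathcal F\ge(2-o(1))Ks^2$.

For finite $t$, put $X_k=(|\theta_k|-a_k)/s\ge0$. Cauchy–Schwarz gives $\sum a_kX_k\le b_0(b^+-b_0)/s$. Also $a_k\sqrt K/b_0\sim\sqrt{1-2\beta}\,(k/K)^{-\beta}$. Hence the empirical laws of $(k/K,X_k)$ are tight, and all their limits are $t$-admissible.

Take $\omega$ from Lemma 3.3, and replace $\hat\theta_k$ by

$$\hat\theta_k+s\,\omega\Big(\frac kK,\frac{|\hat\theta_k|-a_k}s\Big)\frac{\hat\theta_k}{|\hat\theta_k|}.$$

Here $s=o(a_K)$, and $\omega$ is bounded and Lipschitz. By Proposition 5.5, the risk divided by $Ks^2$ is at most

$$1+\frac1K\sum_k\mathbb E\big(\xi+\omega(k/K,X_k+\xi)\big)^2+o(1)\le1+\mathsf M(t)+\epsilon+o(1).$$

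Since $\mathcal F\ge(1+\mathsf M(t)-o(1))Ks^2$ and $\epsilon$ is arbitrary, the upper bound follows. ∎

## 6 Minimax lower bounds

Let $s=o(a_K)$, and consider the prior

$$\theta_k=(a_k+sX_k)\,e^{isX_k'/a_k}.\tag{6.1}$$

All the variables are independent and uniformly bounded, with $X_k\ge0$ and $X_k'$ symmetric. For large $K$ the prior is supported in $\Theta$. Let $B_k$ be the Bayes risk for estimating $(X_k,X_k')$ from the data when $\theta_{-k}$ is revealed.

**Lemma 6.1.** *$\mathcal R\ge s^2\sum_kB_k-o(Ks^2)$.*

*Proof.* Let $a=(a_k)_k$, and let $x$ be the projection of $a+s(X+iX')$ onto $(Da)^\perp$. This projection, and the linearization of (6.1), each cost $o(Ks^2)$ in mean square. Moreover $\|x-a\|\le\epsilon b_0$ for some $\epsilon\to0$.

Rotate any estimator to be closest to $a$, so that $\hat\theta\perp Da$. If it is then farther than $2\epsilon b_0$ from $a$, replace it by $a$. This does not increase $L(\hat\theta,x)$.

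By (3.1), the angle attaining $L(\hat\theta,x)$ satisfies $K|\alpha|\le C\epsilon$. Hence $g_\alpha x=x+\alpha Da+O(\epsilon\|\alpha Da\|)$. Since $\hat\theta-x\perp Da$, we get $L(\hat\theta,x)\ge(1-C\epsilon)\|\hat\theta-x\|^2$. Bound each coordinate of the squared error by its Bayes risk, and use $B_k=O(1)$. ∎

*Proof of Theorem 2.1, lower bound.* Take $s^2=K/(N\rho^2)$. Give $X_k$ and $X_k'$ squared-cosine densities on intervals of length $2A$. Each has prior information $\pi^2/A^2$.

Let $r_k=|\theta_k|$ and $H_\theta=\sum r_k^2\cos k\alpha$, and define $u_k(\theta)$ using $H_\theta$. By (4.1), for the unit tangential and radial directions $v$ at frequency $k$, the values of $\mathbb E_0(\partial_v\Lambda_\theta)^2$ are

$$\int e^{H_\theta}(\cos k\alpha-r_k^2\sin^2k\alpha)\,d\alpha=u_k(\theta)+o(\rho r_k^2),$$

$$\int e^{H_\theta}(\cos k\alpha+r_k^2\cos^2k\alpha)\,d\alpha=u_k(\theta)+r_k^2+o(\rho r_k^2).$$

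The Fisher information is $\mathbb E_0[(\partial_v\Lambda_\theta)^2/\Lambda_\theta]$. It differs from these values by at most $\|\partial_v\Lambda_\theta\|_4^2\,\|1/\Lambda_\theta-1\|_2$. The last factor is $o(1)$, because $\Lambda_\theta\ge e^{-\|\theta\|^2/2}$ by Jensen's inequality. By hypercontractivity, the first factor is at most three times the corresponding displayed value at $\sqrt3\,\theta$.

Also $r_k\sim a_k$ uniformly, so $\sum|u_k(\theta)-u_k|=o(\rho^2)$. The tangential informations are therefore at most $u_k$ plus nonnegative errors with sum $o(\rho^2)$. The radial informations are at most $u_k+a_k^2$ plus nonnegative errors with sum $o(\rho)$.

The van Trees inequality [GL] bounds each scalar Bayes risk below by the reciprocal of the sum of the mean Fisher information and the prior information. Using $u_k\ge c\rho^2/K$ and $a_k^2\ge c\rho/K$, we obtain

$$s^2\sum_kB_k\ge\big(1-C/A^2-o(1)\big)V/N.$$

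Apply Lemma 6.1 and let $A\to\infty$. ∎

*Proof of Theorem 2.2, lower bound.* Choose $b$ attaining the supremum in (2.2) up to a factor $1+o(1)$. Put $s=(Nw(b))^{-1/2}=o(a_K)$, and assume $(b-b_0)/(s\sqrt K)\to t\in[0,\infty]$.

Fix $\epsilon>0$. If $t=0$, take $X=0$. Otherwise take a $t'$-admissible law, with $t'<t$, whose Bayes risk is at least $\mathsf M(t)-\epsilon$. We may assume that $X$ takes finitely many values and that its conditional law is piecewise constant in $U$. To arrange this, truncate and round $X$, and then average its conditional law over a fine partition; averaging cannot decrease the Bayes risk.

Give $X_k$ the conditional law at $U=k/K$. Give $X_k'$ a finitely supported symmetric law whose Bayes risk in unit Gaussian noise is at least $1-\epsilon$. By the law of large numbers,

$$\|\theta\|\le b_0+s\sqrt K\,(t'+o_{\mathbb P}(1))\le b$$

with probability tending to one. If $t=0$, then $\|\theta\|=b_0$. In both cases $m(\theta)\sim m_0$.

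If $w(b)\to1$, reveal the rotations. The experiment becomes a Gaussian shift with noise level asymptotic to $s$.

Otherwise we may assume $z(b)\ge-C$. Apply the last assertion of Proposition 5.5, with the norm and template of $\theta$ itself. With Lemma 3.2(c), it shows that $w_k^\circ\le(1+o(1))w(b)$ for all but $o(K)$ frequencies, with probability tending to one. Note that $w_k^\circ$ depends only on $\theta_{-k}$.

Fix such a pair $(k,\theta_{-k})$ with $k\ge\epsilon K$. The one-sample likelihood ratio of $\theta_k=a_k+v$ against $\theta_k=a_k$ is, by (5.4),

$$\mathbb E\big[e^{\langle v,Z_k\rangle-|v|^2/2}\mid Y\big]=1+\langle v,p_k^\circ Z_k\rangle+O_{L^2}(|v|^2+|v|a_k).$$

The remainder has mean zero. For $|v|=O(s)$, the sum of its second moments over the sample is $O(a_k^2/w(b))=o(1)$.

The main term is conditionally Gaussian, $|p_k^\circ|\le1$, and $s\to0$. So along subsequences the log-likelihood ratios converge to those of a Gaussian shift in $v/s$, with information $\lim w_k^\circ/w(b)\le1$ in each direction. For finitely supported priors this implies convergence of the Bayes risks.

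In both cases, $K^{-1}\sum B_k\ge1+\mathsf M(t)-C\epsilon-o(1)$. Lemma 6.1 completes the proof. ∎

*Proof of Theorem 2.3.* For bounded $\rho$, suppose $\mathcal R=\epsilon_K\rho$ with $\epsilon_K\to0$. Increase the sample size to $\epsilon_K^{-1/2}K^2/\rho^3$. Theorem 2.1 then gives the larger risk $\asymp\sqrt{\epsilon_K}\,\rho$, which is impossible. The upper bound $O(\rho)$ is trivial.

For $\rho\to\infty$, take $|\theta_k|=a_k$, with zero phases for $k\le K/2$ and independent uniform phases for $k>K/2$. Let $\theta^{(t)}$ be $\theta$ with the upper half multiplied by $\sqrt t$. Apply the identity between mutual information and minimum mean squared error [GSV], conditionally on the lower half of the observation. It gives

$$\mathrm{KL}(P_\theta\,\|\,P_{\theta^{(0)}})=\frac12\int_0^1\sum_{k>K/2}a_k^2\,w_k(\theta^{(t)})\,dt.$$

The integrand is nondecreasing, so restricting to $t\ge1/2$ loses at most a factor two. Apply Lemma 5.4, with $\underline c/2$ in place of $\underline c$, and then Lemma 3.2(d). The divergence is at most $Cw(b_0)b_0\Delta(b_0)$. Since $P_{\theta^{(0)}}$ does not depend on the phases, the mutual information between $\theta$ and the data is at most $CK\mathcal LN/N_0$.

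For fixed $x$, the prior probability that $L(x,\theta)\le\eta^2\rho$ is at most

$$(CK/\eta)(C\eta)^{K/2}\le(C'\eta)^{K/3}$$

for small $\eta$. This follows by discretizing the rotation and bounding the volume of a ball in the torus of phases. By Fano's inequality, any estimator has loss at least $\eta^2\rho$ with probability at least $1/2$ when $\eta=c\exp(-C\mathcal LN/N_0)$. ∎

## Appendix A. Proofs for Section 4

Let $\mathcal I=\{(k,l):k,l\ge1,\ k+l\le K\}$. We use two results of [DFZ], Lemmas 4.7 and 4.9 in the arXiv version.

- If $y\in\mathbb R^K$ is orthogonal to $(1,\dots,K)$, then $\sum_{\mathcal I}(y_{k+l}-y_k-y_l)^2\ge(K+1)\|y\|^2$.
- Let $0<\delta<\pi/3$. If every $y_{k+l}-y_k-y_l$, $(k,l)\in\mathcal I$, is within $\delta$ of $2\pi\mathbb Z$, then for some $\alpha$ every $y_k-k\alpha$ is within $\delta$ of $2\pi\mathbb Z$.

*Proof of Lemma 4.1.* Estimate the magnitudes $r_k$ from $\overline{|Y_k|^2}-2$, clipping to $[a_k,\kappa a_k]$. Then $\mathbb E\|\hat r-r\|^4\le C\rho^4/n^2$. So $\|\hat r-r\|^2\le\rho n^{-1/4}$ with probability $1-O(n^{-3/2})$.

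For each vector $\zeta$ of $\lceil n\rceil$th roots of unity, consider

$$\operatorname{Re}\sum_{\mathcal I}\bar\zeta_k\bar\zeta_l\zeta_{k+l}\,\frac{Y_kY_l\bar Y_{k+l}}{a_ka_la_{k+l}}.$$

By (4.2), its variance is $O(K^5/\rho^3)$. With $q_k=\bar\zeta_k\theta_k/r_k$, its mean is a sum of the terms $1-|q_kq_l-q_{k+l}|^2/2$, with weights in $[1,\kappa^3]$ that do not depend on $\zeta$.

Use the median of $\lceil K\sqrt n\rceil$ block means. All the errors are $O(K^2n^{-1/4})$, except with probability $e^{-cK\sqrt n}$. Choose $\zeta$ with the largest estimate. Setting $q_0=1$ and $q_{-k}=\bar q_k$, we get

$$\mathcal E^2:=K^{-2}\sum_{|k|,|l|,|k+l|\le K}|q_kq_l-q_{k+l}|^2=o(1).$$

We now self-correct $q$, as in [BLR]. For $1\le k\le K$ and $l,l'\in[-K,0]$,

$$|q_{k+l}\bar q_l-q_{k+l'}\bar q_{l'}|\le|q_{k+l}\bar q_{k+l'}-q_{l-l'}|+|q_{l-l'}-q_l\bar q_{l'}|.$$

Averaging over $l,l'$ gives a number $\tilde q_k$ of modulus one that is within $C\mathcal E$ of $q_{k+l}\bar q_l$, in root mean square over $l$.

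For $(k,j)\in\mathcal I$ with $j\le k$, average the identity

$$q_{k+j+l}\bar q_l=(q_{k+j+l}\bar q_{j+l})(q_{j+l}\bar q_l)$$

over the at least $K/2$ values $l\in[-K,-j]$. This gives $|\tilde q_{k+j}-\tilde q_k\tilde q_j|\le C\mathcal E$. The second cited result yields $\max_k|\tilde q_k-e^{ik\alpha}|\le C\mathcal E$ for some $\alpha$.

Also $\sum|\tilde q_k-q_k|^2\le CK\mathcal E^2$, so $\sum|q_k-e^{ik\alpha}|^2=o(K)$. The frequencies below $\epsilon K$ carry only $O(\epsilon^{1-2\beta}\rho)$ of the squared norm. Hence $t_k=\hat r_k\zeta_k$ has loss $o(\rho)$. ∎

*Proof of Lemma 4.2.* Subtracting a multiple of $Dt$ does not change $(I+B)v$ and cannot decrease $\|v\|$. So we may instead assume $v_k=t_k\zeta_k$, where $\zeta=x+iy$ and $y\perp(1,\dots,K)$.

Put $s_k=s_{-k}=|\tau_kt_k|$ and $\zeta_{-k}=\bar\zeta_k$. Expanding the powers in $\Psi$ gives

$$\operatorname{Re}\sum_ks_kc_k\bar\zeta_k\frac{((I+B)v)_k}{t_k}=\sum_{j=3}^{J+1}\frac1{2^jj!}\sum_{k_1+\dots+k_j=0}s_{k_1}\cdots s_{k_j}\,|\zeta_{k_1}+\dots+\zeta_{k_j}|^2,\tag{A.1}$$

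where $1\le|k_i|\le K$. The term $j=3$ is at least

$$c(\rho/K)^3\Big[E(x)+\sum_{\mathcal I}(y_{k+l}-y_k-y_l)^2\Big],\qquad E(x)=\sum_{\mathcal I}(x_k+x_l+x_{k+l})^2.$$

We claim that $E(x)\ge cK\|x\|^2$. For $p>q$ of equal parity, put $k=(p+q)/2$ and $l=(p-q)/2$. Then

$$x_p-x_q=(x_k+x_l+x_p)-(x_q+x_l+x_k).$$

Summing the squares shows that $\|x-\bar x\|^2\le CE(x)/K$, where $\bar x$ averages $x$ within each parity class. Therefore

$$CE(x)\ge E(\bar x)\ge cK^2\big[(3\bar x_{\rm even})^2+(2\bar x_{\rm odd}+\bar x_{\rm even})^2\big]\ge cK\|\bar x\|^2,$$

which proves the claim.

With the first cited result, (A.1) is at least $c\rho^3\|\zeta\|^2/K^2$. Its left side is at most $C(\rho^2/K)\sqrt{\rho/K}\,\|\zeta\|\,\|(I+B)v\|$. Thus $\sqrt{\rho/K}\,\|\zeta\|\le C\|(I+B)v\|$.

Finally, (3.2) gives $\|\langle g_\alpha v,\tau\rangle\|_{L^2}\le C\rho\|\zeta\|/K$. Inserting this in the formula for $c_k'$ gives $\|Bv\|\le C\sqrt{\rho/K}\,\|\zeta\|$. The triangle inequality finishes the proof. ∎

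## Appendix B. Proofs for Section 5

### B.1 Proof of Lemma 5.3

In part (a), first rotate $x$ to maximize $\langle x,\tau\rangle$. In all parts we then have $x\perp\dot\tau$, $h=\langle x,\tau\rangle$ and $\|x\|\le b+o(\Delta)$. Write $(h_\alpha,y_\alpha)=\Pi g_\alpha x$ and $\epsilon=b^{-1/8}$.

If $\|x-b\tau\|\le\epsilon b$, as holds on $\mathcal U$, let $\mathcal N=\{|\alpha|\le C_1\epsilon/K\}$ for a large constant $C_1$. Otherwise let $\mathcal N$ be empty. By (3.1), $\|g_\alpha x-b\tau\|\ge\epsilon b$ outside $\mathcal N$. Hence

$$h_\alpha\le b-b^{3/4}/3\qquad(\alpha\notin\mathcal N).\tag{B.1}$$

We have $f(u,y)=2\pi m\,G(u)\bar\chi(y)$, where $G=(u\varphi)*\phi$ and $\bar\chi=\chi*\phi$. Uniformly for $|y|\le2b$, $\bar\chi(y)\sim\phi(y)$. Also $f(0)\le C\int\varphi\nu_0=O(1)$.

We record three consequences of Lemma 3.2.

(i) If $h=b+o(\Delta)$, then for $j=1,2$,

$$\int\varphi^j\sqrt{u/b}\,\phi(u-h)\,du=\int\varphi^j\nu_1+o(w),\qquad|G'(h)|\le CG(h)/\Delta.$$

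For $z\ge-C$, this follows from Lemma 3.2(a) and $1+z^*\asymp1/\Delta$. For $z\to-\infty$, we have $\varphi=1-O(e^{-b\Delta/4})$ within $\Delta/4$ of $h$. So both integrals tend to one, $G(h)\sim b$, and $G'(h)=1+O(be^{-c\Delta^2})$.

(ii) The function $G$ is log-concave and is a Gaussian convolution, so $-1\le(\log G)''\le0$.

(iii) If $b\Delta=O(1)$, then $(\log W)'(b)\ge cb$. By log-concavity, $W(h)\le W(b)e^{-cb(b-h)}$ for $h\le b$.

**Step 1: the mean outside $\mathcal N$.** For $u\in\mathcal J$ and $d\ge b^{3/4}/3$,

$$\phi(u-b+d)/\phi(u-b)\le e^{d\sqrt b-d^2/2}=\rho^{-\infty}.$$

So $f$ and its first two derivatives are $\rho^{-\infty}Kw$ on the convex region given by (B.1) and $h_\alpha^2+y_\alpha^2\le4b^2$. On that region, write

$$f(h_\alpha,y_\alpha)=f(0)+\partial_1f(0)h_\alpha+\rho^{-\infty}Kw\,(h_\alpha^2+y_\alpha^2),\tag{B.2}$$

with the corresponding first-order expansion of $\nabla f$. By (3.2) and (5.1), both $\int(h_\alpha^2+y_\alpha^2)d\alpha$ and the Fourier coefficients of $h_\alpha$ are at most $\rho^C/K$. Since $|\mathcal N|\le1/K$,

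$$\int_{\mathcal N^c}f(h_\alpha,y_\alpha)e^{ik\alpha}d\alpha=f(0)1\{k=0\}+\rho^{-\infty}w.\tag{B.3}$$

**Step 2: the mean on $\mathcal N$.** The derivatives in $\alpha$ satisfy $y_\alpha'=mb(1+O(\epsilon))$ and $h_\alpha'=-my_\alpha$. In the variable $y=y_\alpha$, we thus have $h_\alpha=h-(1+O(\epsilon))y^2/(2b)$ and $|y|\le C\epsilon b$. For $u\in\mathcal J$,

$$\phi(u-h_\alpha)\phi(y)=\frac{\phi(u-h)}{\sqrt{2\pi}}\exp\Big(-\frac{y^2}2\Big(\frac ub+O(\epsilon)\Big)\Big).$$

Integrating in $y$ gives $\int_{\mathcal N}f\,d\alpha\sim W(h)$, and shows that $y$ has bounded moments under this normalized measure. The same calculation applies with $\varphi^2$ in place of $\varphi$.

Since $e^{ik\alpha}=1+O(\epsilon)$ on $\mathcal N$, this and (B.3) prove the assertions about means. If $\mathcal N$ is empty, then $W(h)=o(w)$ by (iii).

**Step 3: second moments.** Let $\mathcal C$ be the set of angles with $|\langle g_\alpha x,D^j\tau\rangle|\le K^j/\rho$ for $j=0,1,2$. Let $\mathcal D$ be the complement of $\mathcal N\cup\mathcal C$. By (3.2), $|\mathcal D|\le\rho^C/K$. Since $F\le\rho^CK$,

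$$\mathbb E\Big(\int_{\mathcal D}F_\alpha\Big)^2\le\rho^C\int_{\mathcal D}f=\rho^{-\infty}w.$$

By (B.3), the mean of the contribution of $\mathcal C$ to $\psi_k$ is $f(0)1\{k=0\}+\rho^{-\infty}w$.

Put $X_\alpha=\langle g_\alpha Y,\tau\rangle$ and $q_\alpha=\mathbb E[\varphi(X_\alpha)F_\alpha]$. On $\mathcal C$ we have $q_\alpha\sim\int\varphi^2\nu_0$. For $x\in\mathcal U$, Step 2 and (i) give

$$\int_{\mathcal N\cup\mathcal C}q_\alpha\,d\alpha\le(1+o(1))\int\varphi^2(\nu_0+\nu_1)\le(1+o(1))w.\tag{B.4}$$

In part (a), the left side is $O(w)$. It follows that $\int_{\mathcal N\cup\mathcal C}\|F_\alpha\|_2^2\,d\alpha\le\rho^CKw$. On $\mathcal C$, the event $F_\alpha>0$ has probability at most $e^{-c\rho}$, so Hölder's inequality gives $\|F_\alpha\|_{3/2}^2=\rho^{-\infty}Kw$.

Split $F_\alpha-\mathbb EF_\alpha$ into its linear Hermite component and a remainder $R_\alpha$. By Bessel's inequality and (5.1), the linear components on $\mathcal C$ contribute variance at most

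$$(\rho^C/K)\sup_{\mathcal C}\|F_\alpha\|_{3/2}^2=\rho^{-\infty}w.$$

It remains to bound

$$\iint_{\mathcal N^2}\mathbb EF_\alpha F_{\alpha'}+2\iint_{\mathcal N\times\mathcal C}|\mathbb ER_\alpha R_{\alpha'}|+\iint_{\mathcal C^2}|\mathbb ER_\alpha R_{\alpha'}|.$$

Let $\Sigma$ be the cross-covariance of $\Pi g_\alpha Z$ and $\Pi g_{\alpha'}Z$. By (3.2), $\int\|\Sigma\|^2d\alpha'\le\rho^C/K$. The Hermite bounds of Section 3.1 give

$$|\mathbb ER_\alpha R_{\alpha'}|\le C\|\Sigma\|^2\|F_\alpha\|_2\|F_{\alpha'}\|_{3/2}+1\{\|\Sigma\|>1/2\}\,\mathbb EF_\alpha F_{\alpha'}.$$

When $\|\Sigma\|>1/2$, this is obtained by subtracting the components of degrees zero and one. The first term integrates to $\rho^{-\infty}w$. For the second term, the relevant $\alpha'$ have measure at most $\rho^C/K$ for each $\alpha$, and we distinguish three kinds of pairs.

*Pairs in $\mathcal N\times\mathcal C$.* Here $\mathbb EF_\alpha F_{\alpha'}\le\rho^CK\,\mathbb EF_{\alpha'}=\rho^{-\infty}K^2w$. Since $|\mathcal N|\le1/K$, the contribution is $\rho^{-\infty}w$.

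*Pairs in $\mathcal C^2$ with $|\alpha-\alpha'|>\epsilon/K$.* Log-concavity gives $\varphi(X_\alpha)\varphi(X_{\alpha'})\le C\varphi(\bar X)^2$, where $\bar X=(X_\alpha+X_{\alpha'})/2$. This variable has mean $O(1/\rho)$ and variance at most $1-c\epsilon^2$. Its density on $\mathcal J$ is therefore $\rho^{-\infty}\phi$. As $K\int\varphi^2\phi\le w$, we get $\mathbb EF_\alpha F_{\alpha'}=\rho^{-\infty}Kw$. The contribution is again $\rho^{-\infty}w$.

*The remaining pairs, including all of $\mathcal N^2$.* These form a symmetric set with $|\alpha-\alpha'|\le2C_1\epsilon/K$. Let $F^1$ be $F$ with $\varphi$ replaced by $1_{\mathcal J}$, and put $J_\alpha=\int_{|\gamma|\le2C_1\epsilon/K}F^1_{\alpha+\gamma}\,d\gamma$. The inequality $2\varphi\varphi'\le\varphi^2+\varphi'^2$ bounds their contribution by

$$\int_{\mathcal N\cup\mathcal C}\mathbb E[\varphi(X_\alpha)F_\alpha J_\alpha]\,d\alpha.$$

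Condition on $\Pi g_\alpha Y$ lying in the support of $F$. The vector $Pg_\alpha Y$ is independent of this conditioning. For $j=0,2$ and $\gamma$ in the stated range,

$$|\langle g_\gamma Pg_\alpha Y,D^j\tau\rangle|\le C\epsilon bK^j,$$

except with probability $\rho^{-\infty}$. For the noise, this is the sub-Gaussian bound of Section 3.1. For the signal, use $\|Pg_\alpha x\|\le C\epsilon b$ on $\mathcal N$. On $\mathcal C$, use its definition and $\|g_\gamma-I\|\le C\epsilon$.

On this event, $X_{\alpha+\gamma}\sim X_\alpha$, and $\langle g_{\alpha+\gamma}Y,\dot\tau\rangle$ has derivative $(1+o(1))mX_\alpha$ in $\gamma$. A change of variables gives $J_\alpha\le1+o(1)$. Since always $J_\alpha\le\rho^C$, its conditional mean is at most $1+o(1)$.

Now (B.4) completes (a) and (b). It also gives $\mathbb E\psi_0^2=O(1)$.

**Step 4: part (c).** We have $\|(I-P)T\|\le4b\psi_0$, and $Kw\ge e^{c\rho}$. This proves the second assertion.

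For the first, write $\|T\|^2=\iint F_\alpha F_{\alpha'}\langle g_\alpha Y,g_{\alpha'}Y\rangle$. The product $F_\alpha F_{\alpha'}$ depends only on a projection $Z'$ of $Z$ of rank at most four. Given $Z'$, the inner product has mean

$$2\sum_k\cos k(\alpha-\alpha')+O(\rho+\|Z'\|^2).$$

Since $F\le e^{C\rho}$, the event $\|Z'\|^2>\rho^2$ contributes $o(1)$. Hence

$$\mathbb E\|T\|^2\le2\sum_{k=1}^K\mathbb E|\psi_k|^2+C\rho^2\,\mathbb E\psi_0^2+o(1)\le(2+o(1))Kw.$$

**Step 5: part (d).** By independence of $PZ$ and $\Pi Z$, we have $\mathbb E_xPT=P\int f(\Pi g_\alpha x)g_\alpha x\,d\alpha$. Its derivative in direction $v$ is

$$P\big(v_k\,\mathbb E\psi_k\big)_k+\int\langle\nabla f,\Pi g_\alpha v\rangle\,Pg_\alpha x\,d\alpha.$$

The first term is $wPv+o(w\|v\|)$, by (b).

Outside $\mathcal N$, use (B.2). Over the whole circle, the constant part of $\nabla f$ contributes $\frac12\partial_1f(0)P(x_k\bar v_k\tau_k)_k$, which is $\rho^{-\infty}w\|v\|$ by (5.1). Removing $\mathcal N$ changes this by $\rho^{-\infty}w\|v\|$. The remainder has the same bound, by Cauchy–Schwarz and (3.2).

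On $\mathcal N$, with $y=y_\alpha$, facts (i) and (ii) give $|\partial_1f|\le C(1+y^2)f/\Delta$. We also have $|\partial_2f|\le(1+|y|)f$ and

$$|\langle g_\alpha v,\tau\rangle|\le|\langle v,\tau\rangle|+\frac{Cy^2\|v\|}{b^2},\qquad|\langle g_\alpha v,\dot\tau\rangle|\le\frac{C|y|\|v\|}b,\qquad\|Pg_\alpha x\|\le\|Px\|+\frac{Cy^2}b.$$

By Step 2 and $1/\Delta\le b$, the integral over $\mathcal N$ has norm at most

$$Cw\Big(\|Px\|+\frac1b\Big)\Big(\frac{|\langle v,\tau\rangle|}\Delta+\frac{\|v\|}b\Big).$$

This is $o(w\|v\|_*)$, because $\|Px\|+1/b=o(\sqrt{b\Delta})$. ∎

### B.2 Proof of Lemma 5.1

It suffices to treat each small fixed $\delta$ and then let $\delta\to0$ slowly. Take a net of the set of templates with mesh $\sqrt{\Delta/(bn)}$. Its logarithmic size is at most $CK(\mathcal L+\log n)$.

Write $h=\max_\alpha\langle g_\alpha\theta,\tau\rangle$. Some member of the net is *good*, meaning $h=b+o(\Delta)$. Call a member *bad* if $h\le b-10\delta\Delta$. By (5.2), it is enough to avoid all bad members with probability $1-Ce^{-c\sqrt n\mathcal L}$.

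**Case 1: $b\Delta=O(1)$.** For each template, estimate the mean of $(\psi_0-f(0))/w(b,m(\tau))$ by a median of $\lceil K\mathcal L\sqrt n\rceil$ block means. By Lemma 5.3(a), all errors are $O(n^{-1/4})$, except with probability $e^{-cK\mathcal L\sqrt n}$. A good template has mean $1+o(1)$. By (iii), a bad one has mean at most $e^{-c\delta}+o(1)$. Select the largest estimate.

**Case 2: $b\Delta\to\infty$.** Here $z_+=o(b)$. Put

$$\xi_0=z+\Delta\ge0,\qquad p=\bar\Phi(\xi_0)\asymp w,\qquad u=b+\xi_0-\delta\Delta.$$

Call a sample an *exceedance* for $\tau$ if $\max_\alpha\langle g_\alpha Y,\tau\rangle\ge u$. Select the template with the most exceedances.

Let $\vartheta=\theta/\|\theta\|$, and write $Y=X\vartheta+Z^\perp$, with $X\sim\mathcal N(\|\theta\|,1)$. A good template has exceedance probability at least $\bar\Phi(\xi_0-\delta\Delta/2)$. The event $X>u+2\delta\Delta$ has probability at most $\bar\Phi(\xi_0+\delta\Delta/2)$.

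By Chernoff's bound, a fixed good template has at least $Np$ exceedances, and at most $(1-c)Np$ samples have $X>u+2\delta\Delta$. The failure probability is at most $2\exp(-cNp\max(1,\Delta)^2)\le2e^{-cn\mathcal L}$.

We claim that for every bad template,

$$\mathbb P(\text{exceedance and }X\le u+2\delta\Delta)\le Cp\,e^{-cb\Delta}.\tag{B.5}$$

Given this, the probability of at least $cNp$ such samples is at most $e^{-cNpb\Delta}\le e^{-cnK\mathcal L}$. A union bound over the net then finishes the proof.

To prove (B.5), rotate $\theta$ so that $d_\alpha=\|g_{-\alpha}\tau-\vartheta\|$ is smallest at zero. Then $\|g_\alpha\tau-\tau\|\le2d_\alpha$. For a small constant $c_0$, (3.1) shows that $d_\alpha\le c_0$ implies $K|\alpha|\le Cd_\alpha$.

On the set $d_\alpha>c_0$, apply (5.3). We have $\xi_0\Delta\le2$ and $e^{-\xi_0^2/2}\le Cbp$, so its first term is at most $Cpe^{-cb\Delta}$. For small $\delta$, its second term is at most $\rho^Cpe^{-cb^2}$.

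On the set $d_\alpha\le c_0$,

$$\langle g_\alpha Y,\tau\rangle\le X(1-d_\alpha^2/2)+d_\alpha\Xi,$$

where $\Xi$ is sub-Gaussian and independent of $X$. To see this, split $g_{-\alpha}\tau-\vartheta$ into $\tau-\vartheta$ and $g_{-\alpha}\tau-\tau$.

Badness gives $ud_\alpha^2/4\ge2\delta\Delta$. An exceedance with $X\le u+2\delta\Delta$ therefore forces $d_\alpha\Xi\ge ud_\alpha^2/4+(u-X)_+/2$. Hence

$$\Xi^2\ge cb\Delta+cb(u-X)_+.$$

This has probability at most $Ce^{-cb\Delta}\,\mathbb Ee^{-cb(u-X)_+}$. If $z\le1$, then $p\asymp1$. If $z>1$, the expectation is $O(p)$ by direct integration, since $u-\|\theta\|=o(b)$. This proves (B.5). ∎

### B.3 Proof of Lemma 5.4

Let $b=\|\theta\|$, $m=m(\theta)$ and $w=w(b,m)$. If $z\to-\infty$, the claim follows from $w_k\le1$. So assume $z\ge-C$.

Fix $A$. Selberg's majorant [M] gives a summable sequence $S_k\ge1\{|k|\le K\}$, $k\in\mathbb Z$, with sum $2K+2\pi K/A$, such that $\sum S_ke^{ik\alpha}$ vanishes for $|\alpha|>A/K$.

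Apply it to the difference of two independent posterior draws of the rotation. One draw may be replaced by the true rotation. With $Y=\theta+Z$, this gives

$$\sum_{k=1}^Kw_k\le K\Big(1+\frac\pi A\Big)\,\mathbb E\frac{\Lambda_{\rm in}}{\Lambda_{\rm in}+\Lambda_{\rm out}}.$$

Here $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ are the parts of the integral $\Lambda_\theta(Y)$ over $|\alpha|\le A/K$ and over its complement. Fix $A'<\liminf z$ and $0<p<\Phi(A')$. We prove

$$\mathbb P(\Lambda_{\rm out}<p)=o(w),\qquad\mathbb E\frac{\Lambda_{\rm in}}{\Lambda_{\rm in}+p}\le(1+o(1))\,w(b,pm).\tag{B.6}$$

If $z$ is bounded, then $w(b,pm)\sim w$. If $z\to\infty$, use $w(b,pm)\le w/p$ and let $p\uparrow1$. In either case, letting $A\to\infty$ gives the lemma.

**The first bound.** Write $\theta=\theta'+b'\tau$, where $\tau$ is the template of $\theta$ and $\theta'$ is the deleted part. For a small fixed $\eta$, let $\mathcal S$ be the set of $|\alpha|>A/K$ with

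$$|\langle g_\alpha\theta,\theta\rangle+\langle g_\alpha Z,\theta'\rangle|\le\eta.$$

By (3.2),

$$1-|\mathcal S|\le A/K+\eta^{-2}\sum_k\big(|\theta_k|^4+|\theta_k'Z_k|^2\big).$$

We have $\max|\theta_k|^2\le K^{-c}$ and $\|\theta'\|\to0$. By Bernstein's inequality, $|\mathcal S|\ge1-\eta$ except with probability $e^{-K^c}=o(w)$.

Condition on the noise at the deleted frequencies. Then $\Lambda_{\rm out}\ge e^{-2\eta}\int_{\mathcal S}E_\alpha\,d\alpha$, where

$$E_\alpha=e^{b'X_\alpha-b'^2/2}\,1\{X_\alpha\le b'+A'\},\qquad X_\alpha=\langle g_\alpha Z,\tau\rangle.$$

We have $\mathbb EE_\alpha=\Phi(A')$ and $\mathbb EE_\alpha^2\le e^{b'^2/2+b'A'}$. Bound the linear Hermite component by Bessel's inequality, and the higher components by $\int\langle g_\alpha\tau,\tau\rangle^2d\alpha\le\rho^C/K$. The variance of $\int_{\mathcal S}E_\alpha$ is then at most

$$\rho^Ce^{b^2/2+bA'}/K\le\rho^Ce^{b(A'-z)}.$$

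This is $o(w)$, because $w\ge c\,\varphi(b+A'')\ge c\,e^{b(A''-z)}$ for $A'<A''<\liminf z$. Chebyshev's inequality proves the first bound.

**The second bound.** Let $(X,X')$ be the coordinates of $Y$ along the orthonormal vectors $\theta/b$ and $D\theta/(mb)$. Let $(c_1,c_2)$ be the coordinates of $g_{-\alpha}\theta/b$, and put $R=(X^2+X'^2)^{1/2}$. By Jensen's inequality, we may replace $\Lambda_{\rm in}$ by

$$\Lambda^*=\mathbb E[\Lambda_{\rm in}\mid X,X']=\int_{|\alpha|\le A/K}\exp\Big(b(Xc_1+X'c_2)-\frac{b^2}2(c_1^2+c_2^2)\Big)d\alpha.$$

Write $\ell=\nu_1/\nu_0$, so that $\ell(u)=e^{bu-b^2/2}/(m\sqrt{2\pi bu})$. Consider the event that $R\in\mathcal J$, $X>0$ and $|X'|\le\log b$, and let $\epsilon=b^{-1/8}$.

For $|\alpha|\le\epsilon/K$, we have $|dc_2/d\alpha|=m(1+O(\epsilon))$ and $c_1=1-(1+O(\epsilon))c_2^2/2$. The exponent is

$$bX-b^2/2+bX'c_2-(1+O(\epsilon))\,bXc_2^2/2.$$

This range contributes at most $(1+o(1))\ell(X)e^{bX'^2/(2X)}\sim\ell(R)$.

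For the other angles, $d=1-c_1\ge c\epsilon^2$. The exponent is at most

$$bX-b^2/2+X'^2/2-b(X-b)d-b^2d^2/2\le bX-b^2/2-cb^{3/2}.$$

Hence $\Lambda^*\le(1+o(1))\ell(R)$ on the stated event.

The variable $R$ has density $Re^{-(R^2+b^2)/2}I_0(bR)$, where $I_0$ is the modified Bessel function. This is asymptotic to $\nu_1(R)$ uniformly for $R\ge b/2$. So the stated event contributes at most

$$(1+o(1))\int\frac{\ell}{\ell+p}\,\nu_1=(1+o(1))\,w(b,pm).$$

In general, maximizing the exponent over $c_1^2+c_2^2\le1$ gives $\Lambda^*/(\Lambda^*+p)\le CR'\varphi(R')$, where $R'=\max(R,b)$. Three exceptional events remain.

- The event $R<b-\sqrt b$ has probability at most $e^{-b/2}$, and $\varphi(b)\le Cw$.
- The event $R>3b$ contributes at most $Ce^{-cb^2}w$, by Lemma 3.2(a).
- Given $R\in\mathcal J$, the polar angle $t$ of $(X,X')$ has density proportional to $e^{bR\cos t}$. So the event that $X\le0$ or $|X'|>\log b$ has conditional probability at most $Ce^{-c\log^2b}$.

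Each contributes $o(w)$. This proves (B.6). ∎

## Appendix C. The risk formulas

*Proof of Lemma 3.2.* (a) The reciprocal of $\sqrt u\,\varphi$ has the form $u^{-1/2}+Ae^{-bu}$, a sum of log-convex functions. So the logarithm of the density $\varphi\nu_1/w$ has second derivative at most $-1$. Its mode solves

$$u-b=\varphi/(2u)+b(1-\varphi).$$

Since $\nu_1/\nu_0\asymp e^{b(u-b-z)}$, the mode is $b+z^*+O(1)$. The tail bound follows.

(b) Under this density, $\partial_b\log w$ is the mean of $(2-\varphi)(u-b-1/(2b))$, and $m\,\partial_m\log w$ is the mean of $\varphi-1$. This gives the derivative bounds.

If $z_+=o(b)$, then $\sqrt{u/b}\sim1$ on the effective range. The function $\varphi$ passes from $0$ to $1$ at $b+z$ on the scale $1/b$, which is small compared with the Gaussian scale $1/(1+z_+)$. So $w\sim\bar\Phi(z)$.

Finally, $Kw\ge cK\varphi(b)\ge c\min(K,e^{b^2/2}/b)$, and $K\ge e^{b^2/3}$ when $z\ge-\log b$.

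(c) The first assertion follows from the derivative bounds if $z\ge-C$. If $z\to-\infty$, both sides tend to one.

Next, $z$ decreases in $b$, with $z'\le-1/2$. The function $w$ increases where $z$ exceeds a large constant, and is asymptotic to $\bar\Phi(z)$ where $z\le\sqrt b$. This proves the monotonicity assertion when $m'\sim m$.

Suppose $b\ge(1+c)b'$. If $z(b)\le\sqrt b$, then $w(b,m)\sim w(b,m')$. Otherwise $w(b,m)\asymp w(b,m')\gg w(b',m')$.

(d) If $z(b)$ exceeds a large constant $C_2$, then $\partial_b\log w\ge c/\Delta(b)$ on $[b/2,b]$. Otherwise $w(b)\asymp1$. In that case the part of the interval with $z\le C_2$ has length $O(\Delta)$, and the rest contributes $O(1)=O(\Delta)$. ∎

*Proof of Lemma 3.3.* Smooth compactly supported functions are dense in $L^2$, so

$$\mathbb E\operatorname{Var}(X\mid U,X+\xi)=\inf_\omega\mathbb E(\xi+\omega(U,X+\xi))^2.$$

The expectation on the right is convex in $\omega$, and is affine and weakly continuous in the law. The $t$-admissible laws form a convex weakly compact set. Sion's minimax theorem [S] exchanges the supremum and infimum, which gives the last assertion.

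The infimum is concave and upper semicontinuous in the law. So $\mathsf M$ is concave and is continuous at $0$, where it vanishes. It is at most one, and uniform laws for $X$ on long intervals show that its limit is one. ∎

*Proof of Corollary 2.4.* (a) The terms of order at least three in $H$ contribute $O(\rho^3)$ to $\sum u_k$. They therefore change $V$ by $O(K^2/\rho)=o(V)$. The radial sum is also $O(K^2/\rho)$.

The quadratic term of $u_k$ is $\frac18\sum_ja_{|j|}^2a_{|k-j|}^2$, summed over $1\le|j|,|k-j|\le K$. Riemann sums and dominated convergence give $C_\beta$. For $\beta=0$, the inner integral equals $2-x$.

(b) By Lemma 3.2(c), the supremum in (2.2) is at most $(2+o(1))/w$. If $Nw\Delta^2/K\to\infty$, choose $\sqrt{K/(Nw)}\ll b-b_0\ll\Delta$ to attain this value. If $z\to-\infty$, let $b\to\infty$.

In the remaining case, Lemma 3.2(b) and (c) give $w(b)\ge2w$ for $b\ge b_0+C\Delta$. For smaller $b$, the argument of $\mathsf M$ tends to zero. So the supremum is $(1+o(1))/w$.

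(c) In the first range, Lemma 3.2(a) places the mass at $u=2b_0+O(1)$, where $\nu_1\ll\nu_0$. Hence $w\sim\int\nu_1^2/\nu_0\sim e^\rho/(m_0\sqrt{2\pi\rho})$.

In the second range, the mass lies at $u=b_0+z+o(b_0)$, so $\log w=-z^2/2+o(\log K)$, with $z=b_0(1/\lambda-1/2+o(1))$. In the third range, $z\to-x$ and $w\sim\bar\Phi(z)$. ∎
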